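\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{algorithm2e}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\str}{\mathit{stretch}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\Bx}{Box}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal low-stretch spanning trees of graphs\\ with bounded bandwidth or local density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every connected unweighted graph of bandwidth $b$ has a distribution over its spanning trees in which each edge has expected stretch $O(\log b)$. This improves the $O(b^2)$ bound of Borradaile, Chambers, Eppstein, Maxwell and Nayyeri, and it is optimal. The bound follows from a statement about all graphs: every edge $uv$ can be given expected stretch $O(\log D(u))$, where the local density $D(u)$ is the largest ratio of the size of a ball around $u$ to its radius. In particular, graphs of linear growth have spanning trees of constant stretch. The distribution can be computed deterministically in polynomial time, without a linear arrangement of the graph.
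\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges, unweighted unless we say otherwise. A spanning tree $T$ replaces each edge $e=uv$ by a path, whose length is the stretch $\str_T(e)=d_T(u,v)$. We write $\str(T)$ for the average of this quantity over all edges. A stronger goal than a single tree of low average stretch is a distribution over spanning trees under which every edge has low expected stretch.

Alon, Karp, Peleg and West~\cite{AKPW} introduced this problem and showed that square grids require stretch $\Omega(\log n)$. Their upper bound was improved in a sequence of papers~\cite{EEST,ABN,AN}, and Hajiaghayi~\cite{Haj} recently obtained the optimal $O(\log n)$. For trees that need not be subgraphs, that bound is due to Fakcharoenphol, Rao and Talwar~\cite{FRT}.

For restricted graphs one can ask for a bound independent of $n$. Borradaile, Chambers, Eppstein, Maxwell and Nayyeri~\cite{BCEMN} proved that graphs of bandwidth $b$ admit expected stretch $O(b^2)$, and they gave a deterministic construction of one tree with average stretch $O(b^3)$. Together with~\cite{Haj} this gives the upper bound $O(\min\{b^2,\log n\})$, whereas grids give only the lower bound $\Omega(\log b)$.

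We close this gap. The only consequence of small bandwidth that we need is that balls grow slowly. Define the \emph{local density} at a vertex $v$ by
\[
D(v)=\max_{r=1,2,\dots}\frac{|\{u: d_G(u,v)\le r\}|}{r}.
\]
Our results are as follows.
\begin{itemize}
\item Every graph has a distribution over spanning trees in which each edge $uv$ has expected stretch $O(\log D(u))$. It can be computed deterministically in polynomial time (Theorem~\ref{thm:main}).
\item For bandwidth $b$ the expected stretch of each edge is $O(\log b)$, and one tree of average stretch $O(\log b)$ can be computed deterministically. Both bounds are tight for all $2\le b\le n$ (Corollary~\ref{cor:bw}).
\item Graphs of linear growth have constant expected stretch, and no superlinear growth bound has this consequence (Corollary~\ref{cor:growth}).
\item The density bound extends to arbitrary edge lengths, where it contains the $O(\log n)$ bound for general graphs (Corollary~\ref{cor:lengths}).
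\end{itemize}
The algorithms of~\cite{BCEMN} run in linear time when they are given a linear arrangement of small bandwidth. Ours needs no arrangement, but it does not run in linear time, and our constants are very large. We leave open whether stretch $O(\log b)$ can be achieved in linear time.

Graphs of linear growth have bounded treewidth but unbounded pathwidth~\cite{Growth}. They are therefore not covered by the embedding of Lee and Sidiropoulos~\cite{LS} into non-spanning trees, or by the conjecture on bounded pathwidth in~\cite{BCEMN}, which we do not address. Embeddings of bounded bandwidth graphs into normed spaces are studied in~\cite{CGM,BCMN}.

The logarithmic bounds for general graphs charge each cut to a drop in the logarithm of the volume of a ball. We charge it to a drop in the logarithm of volume \emph{divided by radius}. The difficulty lies at scales where volume grows about linearly. A cut there still has a cost, but the density need not drop. We force a drop by putting into the tree a path that runs through the dense part of the region, and this path is usually not a shortest path. It can fail to exist if the volume is concentrated in small sets with light boundaries, which we call \emph{bubbles}. We therefore solve the problem inside a minimal bubble, contract that bubble, and repeat.

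Our cuts are a variant of the petals of Abraham and Neiman~\cite{AN}. As in Hajiaghayi's proof~\cite{Haj}, each recursive piece has a protected path, a cut edge is charged according to its distance from that path, and logarithms of nested balls telescope. We also use region growing~\cite{GVY}, Bartal's rule of starting from the heaviest small ball~\cite{Bartal}, randomly shifted Voronoi cells~\cite{MPX}, and the merging of balls from~\cite{Jerrard,Sandier}. We prove each of these tools in the form that we need.

\section{Preliminaries}

\subsection{Bandwidth and local density}

A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered $1,\dots,n$ so that the numbers of adjacent vertices differ by at most $b$. A ball of radius $r$ then has at most $2br+1$ vertices, so $D(v)\le 2b+1$ for all $v$. In every graph $2\le D(v)\le n$, and $D(v)\le2D(u)$ when $u$ and $v$ are adjacent.

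\subsection{Sized graphs}

A \emph{sized graph} is a connected loopless multigraph in which each vertex $v$ has a \emph{size} $s_v>0$ and each edge $e$ has a \emph{demand} $\mu_e>0$. The edge $e=uv$ has length $\ell_e=s_u+s_v$. A vertex set $X$ is \emph{connected} if $G[X]$ is, and then $d_X$ and $\diam(X)$ refer to distances in $G[X]$. Note that $d_X(u,v)\ge s_u+s_v$ for $u\ne v$. We write $\partial X$ for the set of edges with exactly one end in $X$, and $|Q|$ for the length of a path $Q$. Functions on vertices or edges are extended to sets by summation.

Let $\mu(v)$ be the total demand of the edges at $v$. The \emph{volume} of $v$ and the \emph{cost} of a spanning tree $T$ are
\[
\vol(v)=s_v\,\mu(v),\qquad \cost(T)=\sum_{e=uv}\mu_e\,d_T(u,v).
\]
Weights $w_v$ are \emph{admissible} if $0<w_v\le s_v$ for all $v$, and $w(S)\le\diam(S)$ for every connected $S$ with $|S|\ge2$. For such weights put
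\[
\Psi(S)=\sum_{v\in S}\vol(v)\ln\frac{s_v}{w_v}.
\]
Sections~\ref{sec:volume}--\ref{sec:det} construct a spanning tree of cost $O(\vol(V)+\Psi(V))$.

\subsection{Bubbles and live vertices}\label{sec:bubbles}

A \emph{bubble} is a connected set $S$ with $|S|\ge2$ and
\[
\vol(S)\ge 82\diam(S)\,\mu(\partial S).
\]
The whole vertex set is a bubble. We fix an inclusion-minimal bubble $S_0$ and put $R_0=\diam(S_0)$.

We will work with pairs $L\subseteq X\subseteq S_0$ in which $X$ is connected. The vertices of $L$ and the edges of $G[L]$ are called \emph{live}. For $v\in X$, let $\beta(v)$ be the total demand of the edges of $G$ at $v$ that are not live. For $S\subseteq X$, let $\partial^LS$ be the set of live edges in $\partial S$. The minimality of $S_0$ gives
\begin{equation}\label{eq:iso}
\vol(S)\le82\diam(S)\bigl(\mu(\partial^LS)+\beta(S)\bigr)
\end{equation}
for every connected $S\subseteq X$ with $|S|\ge2$ and $\diam(S)<R_0$. For $z\in X$ define
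\[
B(z,\rho)=\{v\in L:d_X(z,v)\le\rho\},\qquad
M(z,\rho)=\max\Bigl\{\frac{\mu(z)}2,\ \max_{s_z\le s\le\rho}\frac{\vol(B(z,s))}{s}\Bigr\},
\]
where the inner maximum is omitted if $\rho<s_z$. If $z$ is live and $\rho\ge s_z$, then $M(z,\rho)\ge\mu(z)$. The value $M(z,\rho)$ cannot increase when $\rho$, $X$ or $L$ shrinks. Its largest value, attained at $X=L=S_0$ and $\rho=2R_0$, is denoted by $M_0(z)$.

\subsection{Constants}

The construction has five integer parameters, $\Gamma$, $1/\delta$, $N$, $K$ and $\Lambda$. They are fixed in this order, each sufficiently large in terms of the earlier ones. The letters $C,c,C_1,C_2$ denote positive constants that do not depend on the parameters, and $C,c$ may change from line to line. The symbols $O(\cdot)$ and $\Omega(\cdot)$ may hide a dependence on the parameters, but never on the graph.

\section{Volume in a minimal bubble}\label{sec:volume}

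In this section we show that little of the volume of $S_0$ lies in balls that are much denser than their surroundings.

\begin{lemma}\label{lem:conc}
Let $A\subseteq L\subseteq X\subseteq S_0$ with $X$ connected, let $a>0$, and let $0<\rho\le2R_0$. Let $Y$ be the set of vertices of $X$ within distance $\rho$ of $A$. Suppose that every $z\in A$ has $s_z\le\rho$ and $\vol(B(z,\rho))\le a$, and that every live edge with an end in $Y$ has length at most $\rho/2$. Then for all $\kappa\ge1$,
\[
\vol\{z\in A: M(z,\rho)\ge\kappa a/\rho\}\le C\kappa^{-c}\bigl(\vol(Y\cap L)+\rho\,\beta(Y)\bigr).
\]
\end{lemma}

\begin{proof}
View $G[X]$ as a geodesic space in which each edge $e$ is a segment of length $\ell_e$. Let $\hat\mu$ be the measure with density $\mu_e$ on each live edge $e$ and density zero elsewhere. A \emph{disk} is a closed ball in this space that has radius at most $\rho/4$ and contains a vertex of $A$. If a disk contains $z\in A$, then every live edge meeting it has both ends in $B(z,\rho)$. Hence each disk has measure at most $a$, and the union of all disks has measure at most $\vol(Y\cap L)$.

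For $t\ge t_0=16a/\rho$, let $\Sigma(t)$ be the supremum, over finite families of disks, of the measure of their union minus $t$ times the sum of their radii. Discarding a disk of radius greater than $a/t$ improves a family. Two intersecting disks of radii $u_1,u_2\le a/t\le\rho/16$ can be replaced, at no loss, by one disk of radius $u_1+u_2$ containing both. So we may restrict attention to families of disjoint disks of radius at most $a/t$. These have at most $|A|$ members, and by compactness one of them is optimal.

Consider a disk of radius $u$ in this optimal family, and let $S\subseteq Y$ be its set of vertices. Then $S$ is connected and $\diam(S)\le2u<R_0$. Enlarging the disk slightly increases its measure at rate at least $\mu(\partial^LS)$, so optimality gives $\mu(\partial^LS)\le t$. The edges of $\partial^LS$ contribute at most $2ut$ to the measure of the disk. The edges inside $S$ contribute nothing if $|S|=1$, and at most $\vol(S)$ otherwise. By~\eqref{eq:iso}, the disk has measure at most $166u(t+\beta(S))$.

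Apply this to the optimal family for $2t$, and let $u^*$ be the sum of its radii. We obtain
\[
\Sigma(2t)\le332\,tu^*+83(a/t)\beta(Y),\qquad \Sigma(t)\ge\Sigma(2t)+tu^*.
\]
Therefore $\Sigma(2t)\le\frac{332}{333}\Sigma(t)+\frac a{4t}\beta(Y)$. Since $\Sigma$ is nonincreasing and $\Sigma(t_0)\le\vol(Y\cap L)$, iteration gives
\begin{equation}\label{eq:decay}
\Sigma(t)\le C(t_0/t)^c\bigl(\vol(Y\cap L)+\rho\,\beta(Y)\bigr).
\end{equation}

The lemma is trivial for $\kappa<128$, so assume $\kappa\ge128$. Each $z$ in the set to be bounded has a radius $\rho_z\in[s_z,\rho]$ with $\vol(B(z,\rho_z))\ge\kappa a\rho_z/\rho$, and this forces $\rho_z\le\rho/\kappa$. Scan these balls by decreasing radius, keeping each one that is disjoint from those already kept. Let $F$ be the union of the sets $B(z,2\rho_z)$ over the kept balls. Then $F$ contains the set to be bounded.

Every $v\in B(z,2\rho_z)$ has $s_v\le2\rho_z$, so the initial segments of length $s_v$ of its edges lie in the disk of radius $4\rho_z$ around $z$. The union of these disks thus has measure at least $\vol(F)-2\rho\beta(Y)/\kappa$. For $t=\kappa a/(8\rho)$, the disjointness of the kept balls gives $t\sum4\rho_z\le\vol(F)/2$. Hence $\vol(F)\le2\Sigma(t)+4\rho\beta(Y)/\kappa$, and~\eqref{eq:decay} completes the proof.
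\end{proof}

The next lemma will pay both for the tree inside $S_0$ and for the contraction of $S_0$.

\begin{lemma}\label{lem:entropy}
For all admissible weights,
\[
\sum_{z\in S_0}\vol(z)\ln\frac{M_0(z)}{\mu(z)}+\vol(S_0)\ln\frac{R_0}{w(S_0)}\le\Psi(S_0)+C\vol(S_0),
\]
and both terms on the left are nonnegative.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:conc} with $A=L=X=S_0$, $\rho=2R_0$ and $a=\vol(S_0)$. Since $S_0$ is a bubble, $\rho\beta(S_0)\le\vol(S_0)$. Integrating the conclusion against $d\kappa/\kappa$ gives
\[
\sum_{z\in S_0}\vol(z)\ln M_0(z)\le\vol(S_0)\Bigl(\ln\frac{\vol(S_0)}{R_0}+C\Bigr).
\]
By the log-sum inequality,
\[
\sum_{z\in S_0}\vol(z)\ln\frac{\vol(z)}{w_z}\ge\vol(S_0)\ln\frac{\vol(S_0)}{w(S_0)}.
\]
Subtract the second inequality from the first and use $\vol(z)=s_z\mu(z)$. The two terms are nonnegative because $M_0(z)\ge\mu(z)$ and $w(S_0)\le R_0$.
\end{proof}

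\section{Spanning trees from petals}\label{sec:petals}

We build a spanning tree of $S_0$ by repeatedly splitting it into clusters. This section describes the splitting operation and the distance bounds that hold however it is used.

\subsection{Clusters}

A \emph{cluster} $(X,P,\phi)$ consists of a connected set $X\subseteq S_0$, a subtree $P$ of $G[X]$ called the \emph{highway}, and a function $\phi\colon V(P)\to[0,\infty)$. We require that $P$ is a union of at most two paths, and that
\begin{equation}\label{eq:highway}
|\phi(p)-\phi(p')|\le\tfrac1{10}d_X(p,p'),\qquad d_P(p,p')\le3K\,d_X(p,p')\qquad(p,p'\in P).
\end{equation}
The \emph{height} of $z\in X$ is $h(z)=\min_{p\in P}(\phi(p)+d_X(p,z))$. This function is $1$-Lipschitz and equals $\phi$ on $P$. Each $z\notin P$ has an edge $e$ to a neighbor of height $h(z)-\ell_e$. We fix one such neighbor as its \emph{parent}.

Following parents from $z$, we reach $P$ at the \emph{foot} $\pi(z)$, along a path of length $g(z)=h(z)-\phi(\pi(z))$. We call $g(z)$ the \emph{depth} of $z$. Its \emph{reserve} is
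\[
\psi(z)=\min\{h(z),2g(z)\},\qquad\text{so that}\qquad g(z)\le\psi(z)\le2g(z).
\]
For any $p\in P$ we have $g(z)\le d_X(p,z)+\phi(p)-\phi(\pi(z))\le d_X(p,z)+\frac1{10}(d_X(p,z)+g(z))$. It follows that
\begin{equation}\label{eq:depth}
g(z)\le\tfrac{11}9d_X(z,P),\qquad g(z')\le\tfrac{11}9\bigl(g(z)+d_X(z,z')\bigr).
\end{equation}
In particular, $g(z)/2\le g(z')\le2g(z)$ whenever $d_X(z,z')\le g(z)/4$.

\subsection{Petals}

A \emph{guide} is a path $Q$ in $G[X]$, possibly a single vertex, such that $d_Q\le K d_X$ on its vertices. Its \emph{apex} $q$ is a vertex of $Q$ of least height, and its \emph{stem} is the path of parents from $q$ to $\pi(q)$. Put $\sigma(p)=h(q)-h(p)$ on the stem and $\sigma(p)=0$ on $Q$. Define
\[
f(z)=\tfrac{10}9\Bigl(\min_p\bigl(d_X(p,z)-\tfrac1{10}\sigma(p)\bigr)+h(q)-h(z)\Bigr),
\]
where $p$ ranges over $Q$ and the stem. The function $f$ is $\frac{20}9$-Lipschitz. For $\tau>0$ with $|Q|\le\tau\le g(q)/4$, the \emph{petal} of radius $\tau$ is
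\[
W=W_\tau=\{z\in X:f(z)\le\tau\}.
\]
Its highway $P'$ consists of $Q$ and the part of the stem where $\sigma\le\tau$, and we set $\phi'=(\tau-\sigma)/10$ on $P'$. Let $y$ be the lowest stem vertex in $P'$, and let $y^-$ be its parent. We call $yy^-$ the \emph{connecting edge}. Since $|Q|\le\tau$, every $p\in P'$ satisfies
\begin{equation}\label{eq:exit}
d_{P'}(p,y)+\ell_{yy^-}\le\sigma(y^-)-\tau+2(\tau-\sigma(p)).
\end{equation}

\begin{lemma}\label{lem:petal}
Both $(W,P',\phi')$ and $(X\setminus W,P,\phi)$ are clusters, and $y^-\notin W$. Heights, parents and depths in $X\setminus W$ are unchanged. Let $h'$ and $\psi'$ be the height and reserve in $W$, and put $\Delta(z)=h(z)-h(q)+\tau$. Then every $z\in W$ satisfies:
\begin{enumerate}
\item[(a)] $h'(z)\le\Delta(z)$ and $d_X(z,y^-)\le5(h(z)-h(y^-))$;
\item[(b)] $g(z)\ge g(q)/2$, $d_X(q,z)\le2g(z)$ and $\psi'(z)\le\psi(z)-g(q)/2$.
\end{enumerate}
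\end{lemma}

\begin{proof}
We have $f(p)\le\sigma(p)\le\tau$ for $p\in P'$, so $P'\subseteq W$. Take $z\in W$, and let $p$ attain the minimum defining $f(z)$. The condition $f(z)\le\tau$ reads
\begin{equation}\label{eq:member}
d_X(p,z)+\tfrac1{10}(\tau-\sigma(p))\le\Delta(z).
\end{equation}
If $p$ is on the stem, then $\Delta(z)\le d_X(p,z)+\tau-\sigma(p)$, so~\eqref{eq:member} forces $\sigma(p)\le\tau$. Thus $p\in P'$ in every case. As $h$ is $1$-Lipschitz, every vertex $z'$ on a shortest path from $p$ to $z$ has $f(z')\le f(z)$. Hence $W$ is connected and $h'(z)\le\Delta(z)$. Since $\Delta(y^-)<0$, we have $y^-\notin W$.

From~\eqref{eq:member} we get $d_X(p,z)\le\Delta(z)$. Since $h(p)\ge h(q)-\sigma(p)$, we also have $\Delta(z)\ge\tau-\sigma(p)-d_X(p,z)$, so $\tau-\sigma(p)\le2\Delta(z)$. Now~\eqref{eq:exit} gives
\[
d_X(z,y^-)\le\sigma(y^-)-\tau+5\Delta(z)\le5(h(z)-h(y^-)),
\]
which proves (a).

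For (b), note that $d_X(q,z)\le\tau+\Delta(z)$. By~\eqref{eq:highway} applied to the feet of $z$ and $q$,
\[
\Delta(z)\le g(z)-g(q)+\tau+\tfrac1{10}\bigl(g(z)+\tau+\Delta(z)+g(q)\bigr).
\]
With $\tau\le g(q)/4$ this yields $0\le\Delta(z)\le\frac{11}9g(z)-\frac23g(q)$, which gives the first two claims of (b). We also have $\Delta(z)\le h(z)-\frac34g(q)$, because $h(q)\ge g(q)$. The third claim follows from these two bounds and $\psi'(z)\le h'(z)\le\Delta(z)$.

By (b), $W$ avoids $P$. The value of $f$ at a child is at most its value at the parent, so $X\setminus W$ is closed under taking parents. It is therefore connected and keeps its heights and depths. It still satisfies~\eqref{eq:highway}, since distances only grow.

Finally we check~\eqref{eq:highway} for $W$. If $p$ is on the stem, $p'\in P'$ and $\sigma(p')\le\sigma(p)$, then $\sigma(p)-\sigma(p')\le h(p')-h(p)\le d_X(p,p')$. This proves the first condition, and the second for two stem vertices. The second holds on $Q$ by the definition of a guide. For $p$ on the stem and $p'\in Q$,
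\[
d_{P'}(p,p')\le\sigma(p)+K\bigl(\sigma(p)+d_X(p,p')\bigr)\le3K\,d_X(p,p').\qedhere
\]
\end{proof}

\subsection{The tree}

Put $\varepsilon=\delta/48$. The live set $L$ of a cluster consists of its vertices with $s_z\le\varepsilon\psi(z)$. Reserves never increase, so a vertex that stops being live never becomes live again. Algorithm~\ref{alg:st} removes petals in \emph{phases}, which are specified in Section~\ref{sec:phases}. Each petal moves its apex permanently onto a highway, so there are at most $|S_0|$ petals.

\begin{algorithm}
Choose $o\in S_0$ and start with the single cluster $(S_0,\{o\},0)$.\\
While some cluster contains a live vertex:\\
\qquad run a phase, which splits one or more petals from that cluster.\\
Let $T_0$ consist of the connecting edges, and the highways and parent edges of the final clusters.\\
Return $T_0$.
\caption{Spanning tree of a minimal bubble}\label{alg:st}
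\end{algorithm}

\begin{lemma}\label{lem:tree}
The tree $T_0$ has diameter at most $40R_0$. If both ends of an edge $e=uv$ lie in one cluster at some time, then $d_{T_0}(u,v)=O(g(u)+\ell_e)$, where $g$ is the depth at that time.
\end{lemma}

\begin{proof}
Let $(X,P,\phi)$ be a cluster at any time. The restriction of $T_0$ to $X$ is a spanning tree of $X$ that contains $P$. For $z\in X$, let $p$ be the first vertex of $P$ on the tree path from $z$ to $P$. We claim that
\begin{equation}\label{eq:chain}
d_{T_0}(z,p)\le20(h(z)-\phi(p)),\qquad d_X(z,p)\le5(h(z)-\phi(p)).
\end{equation}
We use induction on the number of petals removed later inside $X$. If there are none, the tree path follows parents and the claim is clear. Otherwise let $W$ be the next petal. For $z\notin W$, apply induction to $X\setminus W$. For $z\in W$, let $p'$ be the first vertex of $P'$ on its tree path. Induction in $W$, together with~\eqref{eq:exit} and Lemma~\ref{lem:petal}(a), gives
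\[
d_{T_0}(z,y^-)\le20(h'(z)-\phi'(p'))+\sigma(y^-)-\tau+20\phi'(p')\le20(h(z)-h(y^-)).
\]
Also $d_X(z,y^-)\le5(h(z)-h(y^-))$. Adding the inductive bounds for $y^-$ in $X\setminus W$ proves~\eqref{eq:chain}.

In the initial cluster,~\eqref{eq:chain} gives $d_{T_0}(z,o)\le20R_0$. In any cluster,~\eqref{eq:highway} gives
\[
h(z)-\phi(p)\le g(z)+\tfrac1{10}(g(z)+d_X(z,p)),
\]
so~\eqref{eq:chain} implies $h(z)-\phi(p)\le\frac{11}5g(z)$. Thus the tree paths from $u$ and $v$ to $P$ have total length $O(g(u)+g(v))$. By~\eqref{eq:highway}, their endpoints are joined in $P$ by a path of length $O(g(u)+g(v)+\ell_e)$. Finally, $g(v)=O(g(u)+\ell_e)$ by~\eqref{eq:depth}.
\end{proof}

\section{Choosing the petals}\label{sec:phases}

This section describes one phase in a cluster $X$ with live set $L$. A live edge $e=uv$ has $\ell_e\le2\varepsilon(g(u)+g(v))$. By~\eqref{eq:depth}, the depths of its ends are within a factor of two, and so
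\begin{equation}\label{eq:short}
\ell_e\le6\varepsilon\min\{g(u),g(v)\}.
\end{equation}
When a petal $W$ is removed from the current cluster, its \emph{charge} is
\[
\chi(W)=\sum_{uv\in\partial^LW}\mu_{uv}\bigl(g(u)+g(v)\bigr).
\]
By Lemma~\ref{lem:tree}, the edges in this sum contribute $O(\chi(W))$ to the cost of $T_0$.

\subsection{Boxes}

For $x\in X$ and powers of two $r\le R$, let
\[
\Bx(x,r,R)=\{z\in L: r\le g(z)<2r,\ d_X(x,z)\le R\}.
\]
The phase begins by choosing $(x,r,R)$ to maximize $\vol(\Bx(x,r,R))\,r^4/R^2$. Let $A_0$ be this box and let $\nu=\vol(A_0)$. We call $r$ the \emph{scale} of the phase, and we put $\bar\rho=r/200$. Note that $r\le R_0$, since all reserves are at most $R_0$. Every box satisfies
\begin{equation}\label{eq:box}
\vol(\Bx(x',r',R'))\le\nu\,(r/r')^4(R'/R)^2.
\end{equation}

\begin{lemma}\label{lem:box}
Let $I=\{z\in L:g(z)\ge r/8,\ d_X(x,z)\le R+8g(z)\}$. Then
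\begin{enumerate}
\item[(a)] $\sum_{z\in I}\vol(z)g(z)\le C\nu r$;
\item[(b)] $\vol(B(z,\bar\rho))\le C\nu(r/R)^2$ for every $z\in A_0$;
\item[(c)] $R\le608Kr$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge-3$, the vertices of $I$ with depth in $[2^jr,2^{j+1}r)$ lie in $\Bx(x,2^jr,2^{j+5}R)$. By~\eqref{eq:box} they have volume at most $2^{10-2j}\nu$. Summing over $j$ proves (a).

The ball in (b) is covered by the three boxes $\Bx(z,r',r')$ with $r'\in\{r/2,r,2r\}$, so (b) also follows from~\eqref{eq:box}.

The feet of $A_0$ are pairwise within distance $6R$ in $X$, and hence within distance $18KR$ in $P$. As $P$ is a union of at most two paths, the feet can be divided into at most $38KR/r$ groups of diameter at most $r$. The vertices of $A_0$ with feet in one group lie in a box $\Bx(p,r,4r)$. Thus $\nu\le38K(R/r)\cdot16\nu(r/R)^2$, which is (c).
\end{proof}

Every guide used in the phase will have length at most $r/16$ and apex $q$ within distance $r/8$ of $A_0$. Every radius $\tau$ will lie in $[r/16,r/8]$. Then $g(q)\ge r/2$, so the petal is defined and \emph{lowers the reserve of each of its vertices by at least $r/4$}. Since $f(q)\le0$ and $f$ is $\frac{20}9$-Lipschitz, the petal \emph{contains every vertex of the current cluster within distance $r/40$ of $q$}.

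For a live edge $e=uv$ put $\omega_e=\mu_e\ell_e(g(u)+g(v))/r$. Define $\omega(W)$ to be $\vol(W\cap L)$ plus the sum of $\omega_e$ over the live edges of the current cluster that have an end in $W$.

\begin{lemma}\label{lem:grow}
Any sequence of such petals removed from $X$ has $\sum_W\omega(W)\le C_1\nu$. Moreover, for each guide and each $a>0$, some $\tau\in[r/16,r/8]$ satisfies
\[
\chi(W_\tau)\le36\ln(1+C_1\nu/a)\,\bigl(a+\omega(W_\tau)\bigr).
\]
In particular, taking $a=\nu$, some radius has charge at most $C_2\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:petal}(b), each vertex $z$ of a petal has $g(z)\ge r/4$ and $d_X(x,z)\le R+3g(z)$. By~\eqref{eq:short}, the live vertices of the petal and their live neighbors all lie in $I$. Each vertex and each edge is counted for at most one petal, and $\omega_{uv}\le3\mu_{uv}(s_ug(u)+s_vg(v))/r$. The first claim now follows from Lemma~\ref{lem:box}(a).

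For the second, let $\theta_e(\tau)$ rise linearly from $0$ to $1$ between the two values of $f$ at the ends of $e$, with a jump if they are equal. Put $\Phi(\tau)=a+\sum_e\omega_e\theta_e(\tau)$, summing over the live edges of the current cluster. Then $\Phi$ is nondecreasing and $a\le\Phi(\tau)\le a+\omega(W_\tau)\le a+C_1\nu$. The Lipschitz bound on $f$ gives $\Phi'(\tau)\ge\frac9{20r}\chi(W_\tau)$ almost everywhere. The integral of $\Phi'/\Phi$ over $[r/16,r/8]$ is at most $\ln(1+C_1\nu/a)$, so a suitable $\tau$ exists.
\end{proof}

\subsection{The charging scheme}

Call a vertex \emph{active} in the phase if it belongs to one of the removed petals and, at the start of the phase, is live and has depth at most $4r$. For an active vertex $z$ define
\[
\gain(z)=\ln\frac{M^{\old}\bigl(z,\Lambda\psi^{\old}(z)\bigr)}{M^{\new}\bigl(z,\psi^{\new}(z)/\Lambda\bigr)}\ge0.
\]
Here the superscripts refer to the cluster of $z$, with its live set, before and after the phase. Our goal is to remove at least one petal in such a way that
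\begin{equation}\label{eq:phase}
\sum_W\chi(W)\le O\Bigl(\sum_{z\text{ active}}\vol(z)\gain(z)\Bigr)+\frac1{16}\sum_Wr\,\beta(W).
\end{equation}
In this inequality $\beta(W)$ refers to the pair $L\cap W\subseteq W$, where $L$ is the live set at the start of the phase. It therefore includes the edges cut during the phase. There are two cases, according to whether $A_0$ has a heavy ball of radius $\bar\rho$.

\subsection{Boxes with no heavy ball}

When all small balls are light, single vertices suffice as guides.

\begin{lemma}\label{lem:high}
If $\vol(B(z,\bar\rho))\le\nu/\Gamma$ for every $z\in A_0$, then~\eqref{eq:phase} can be achieved.
\end{lemma}

\begin{proof}
We first construct a tentative sequence of petals $W_1,\dots,W_l$ that covers $A_0$. At step $i$, choose the remaining vertex $q_i\in A_0$ that maximizes $a_i=\vol(B(q_i,\bar\rho))$ in the remaining cluster. Apply Lemma~\ref{lem:grow} with guide $\{q_i\}$ and $a=a_i$. Put
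\[
A_i=A_0\cap W_i,\qquad\Gamma_i=\nu/a_i\ge\Gamma,\qquad\lambda_i=\lceil\log_2\Gamma_i\rceil.
\]
The sequence $\lambda_i$ is nondecreasing. As $a_i\le\omega(W_i)$, we have $\chi(W_i)\le C\lambda_i\omega(W_i)$.

For $1\le k\le l$ let $J_k=\sum_{i\le k}\lambda_i(\omega(W_i)-C_1\vol(A_i))$. With the convention $1/\lambda_{l+1}=0$, summation by parts and Lemma~\ref{lem:grow} give
\[
\sum_{k=1}^lJ_k\Bigl(\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\Bigr)=\sum_{i=1}^l\omega(W_i)-C_1\nu\le0.
\]
The coefficients on the left are nonnegative and not all zero, so $J_k\le0$ for some $k$. The phase removes only $W_1,\dots,W_k$. All sums below run over $i\le k$.

Let $E_i$ be the set of $z\in A_i$ with $M(z,\bar\rho)\ge\Gamma_i^{1/4}a_i/\bar\rho$, computed for the pair $L\cap W_i\subseteq W_i$. By the choice of $q_i$, every $z\in A_i$ has $\vol(B(z,\bar\rho))\le a_i$ in this pair. The conditions on sizes and lengths in Lemma~\ref{lem:conc} hold by the definition of live vertices and~\eqref{eq:short}. Hence
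\[
\vol(E_i)\le C\Gamma_i^{-c/4}\bigl(\omega(W_i)+r\beta(W_i)\bigr).
\]
For any prescribed constant $\xi>0$, a large enough $\Gamma$ ensures that $\lambda_i\vol(E_i)\le\xi(\lambda_i\omega(W_i)+r\beta(W_i))$. Combining this with $J_k\le0$ gives
\[
(1-C_1\xi)\sum_i\lambda_i\omega(W_i)\le C_1\sum_i\lambda_i\vol(A_i\setminus E_i)+C_1\xi\sum_ir\beta(W_i).
\]
For small enough $\xi$ we conclude that
\[
\sum_i\chi(W_i)\le C\sum_i\lambda_i\vol(A_i\setminus E_i)+\frac1{16}\sum_ir\beta(W_i).
\]

It remains to show that each $z\in A_i\setminus E_i$ has gain at least $c\lambda_i$. By Lemma~\ref{lem:box}(c) and the choice of $\Lambda$, we have $\Lambda\psi^{\old}(z)\ge2R$ and $\psi^{\new}(z)/\Lambda\le\bar\rho$. The ball $B(z,2R)$ contained $A_0$ before the phase. Therefore
\[
e^{\gain(z)}\ge\frac{\nu/(2R)}{\Gamma_i^{1/4}a_i/\bar\rho}=\Gamma_i^{3/4}\frac r{400R}\ge c\,\Gamma_i^{1/4},
\]
where the last step uses Lemma~\ref{lem:box}(b). This suffices when $\Gamma$ is large.
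\end{proof}

\subsection{Boxes with a heavy ball}

In the remaining case we remove a single petal. This is where guides that are not shortest paths are needed.

\begin{lemma}\label{lem:low}
If $\vol(B(z_0,\bar\rho))>\nu/\Gamma$ for some $z_0\in A_0$, then~\eqref{eq:phase} can be achieved.
\end{lemma}

\begin{proof}
Put $\rho=\delta r$, so that $12\rho\le\bar\rho$. Let $U=B(z_0,\bar\rho)$ and $A=B(z_0,2\bar\rho)$, and let $Y$ be the set of all vertices of $X$ within distance $3\bar\rho$ of $z_0$. Vertices of $Y$ have depth at most $4r$. So live vertices of $Y$ have size at most $\rho/2$, and live edges with an end in $Y$ have length at most $\rho/2$.

Any guide of length at most $12\rho$ that starts in $U$ yields a petal containing $Y$. By Lemma~\ref{lem:grow} we can make its charge at most $C_2\nu$, and the same lemma shows that $\vol(Y\cap L)\le C_1\nu$. If $r\beta(Y)\ge16C_2\nu$, the guide $\{z_0\}$ achieves~\eqref{eq:phase}. We may therefore assume that
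\begin{equation}\label{eq:smallbeta}
\rho\,\beta(Y)\le16C_2\delta\nu,
\end{equation}
and it suffices to find a guide for which vertices of total volume $\Omega(\nu)$ have gain at least $\ln2$.

Put $t=\vol(U)/(6\bar\rho)$. For every $z\in A$ the ball $B(z,3\bar\rho)$ contains $U$, so
\begin{equation}\label{eq:old}
M^{\old}(z,\Lambda\psi^{\old}(z))\ge\max\{\mu(z),2t\}.
\end{equation}
Call $z\in A$ \emph{dense} if $M(z,\rho)\ge t$, and \emph{sparse} otherwise. Since $\psi^{\new}(z)/\Lambda\le8r/\Lambda\le\rho$, every sparse vertex has gain at least $\ln2$. If the sparse vertices have volume at least $\nu/K$, we again use the guide $\{z_0\}$. Assume from now on that their volume is less than $\nu/K$.

For dense $z$, let $\rho_z\in[s_z,\rho]$ be the least radius with $\vol(B(z,\rho_z))\ge t\rho_z$. We look for a guide that passes within $2\rho_z$ of many dense vertices $z$.

\medskip\noindent\emph{Step 1: most vertices are useful on a guide.}
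For $v\in A$ define
\[
\gamma(v)=\sum_{\substack{z\text{ dense}\\ d_X(v,z)\le2\rho_z}}\frac{\vol(z)}{\rho_z},
\]
and let $Z=\{v\in A:\gamma(v)\ge t/K\}$. Let $F$ be the set of dense vertices outside $Z$. Multiplying each $\vol(z)$ by $\vol(B(z,\rho_z))/(t\rho_z)\ge1$ and exchanging the order of summation gives
\[
\vol(F)\le\frac1t\sum_{v\in Y\cap L}\vol(v)\sum_{\substack{z\in F\\ d_X(v,z)\le\rho_z}}\frac{\vol(z)}{\rho_z}.
\]
In a nonempty inner sum, let $z^*$ have the least radius. Every $z$ in that sum has $d_X(z^*,z)\le2\rho_z$, so the sum is at most $\gamma(z^*)<t/K$. Hence $\vol(F)\le C_1\nu/K$, and
\begin{equation}\label{eq:useful}
\vol(A\setminus Z)\le C\nu/K.
\end{equation}

\medskip\noindent\emph{Step 2: a few small balls cover much of $U$.}
Let $U'=\{z\in U:\vol(B(z,\rho))>\nu/N\}$. Apply Lemma~\ref{lem:conc} to $U\setminus U'$ with $a=\nu/N$ and $\kappa=t\rho N/\nu\ge N\delta/\Gamma$. By~\eqref{eq:smallbeta} and the choice of $N$, the dense vertices of $U\setminus U'$ have volume at most $\nu/(4\Gamma)$. So do the sparse ones, because $K\ge4\Gamma$. Thus $\vol(U')\ge\nu/(2\Gamma)$.

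Choose a maximal set of \emph{centers} $x_1,\dots,x_k\in U'$ at pairwise distances greater than $2\rho$. Their balls of radius $\rho$ are disjoint subsets of $Y\cap L$, so $k\le C_1N$. Every vertex of $U'$ is within distance $2\rho$ of a center.

\medskip\noindent\emph{Step 3: some path runs largely through $Z$.}
Divide the size of each vertex of $Z$ by $K$. Let $\ell'$ and $d'$ be the resulting lengths and distances in $X$, so that $d_X/K\le d'\le d_X$. Fix a $d'$-shortest path from each center to each vertex. We claim that one of these paths has $d'$-length at most $3\rho$ and true length greater than $6\rho$.

Suppose not. Choose $\zeta$ uniformly from $[0,\rho]$, and define
\[
\alpha_0(v)=0,\qquad\alpha_j(v)=2\rho+j\zeta/k-d'(x_j,v)\quad(1\le j\le k).
\]
Assign each $v\in X$ to the largest index that maximizes $\alpha_j(v)$. For $j\ge1$, let the \emph{cell} $Y_j$ be the set of vertices assigned to $j$. The cells cover $U'$. If $v\in Y_j$, then $d'(x_j,v)\le3\rho$, and the fixed path from $x_j$ to $v$ lies in $Y_j$. By our supposition this path has true length at most $6\rho$. So each nonempty cell is a connected subset of $Y$ of diameter at most $12\rho<R_0$. Also, every live edge that meets a cell has both ends in $A$.

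If the ends of an edge $e=uv$ are assigned to indices $i\ne j$, then $|\alpha_i(u)-\alpha_j(u)|\le2\ell'_e$. The difference $\alpha_i(u)-\alpha_j(u)$ is linear in $\zeta$, with slope at least $1/k$ in absolute value. There are at most $k^2$ pairs of indices, so the ends of $e$ are separated with probability at most $4k^3\ell'_e/\rho$. By~\eqref{eq:useful}, the edges inside $A$ satisfy
\[
\sum_e\mu_e\ell'_e\le\vol(A\setminus Z)+\vol(Z)/K\le C\nu/K.
\]
Hence some $\zeta$ has $\rho\sum_j\mu(\partial^LY_j)\le CN^3\nu/K$.

Now~\eqref{eq:iso} gives $\vol(Y_j)\le984\rho(\mu(\partial^LY_j)+\beta(Y_j))$. This also holds for a cell with one vertex, since that vertex is a center and has size at most $\rho$. Summing over the cells and using~\eqref{eq:smallbeta}, we obtain
\[
\frac\nu{2\Gamma}\le\vol(U')\le\frac{CN^3\nu}K+C\delta\nu.
\]
This contradicts the choices of $\delta$ and $K$, and the claim follows.

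\medskip\noindent\emph{Step 4: the guide.}
Let $Q$ be the shortest initial part of the path from Step~3 that has true length greater than $6\rho$. All its vertices have size at most $3\rho$, so $|Q|\le12\rho$. It is a guide, because $d_Q\le Kd'\le Kd_X$ on its vertices. Its true length exceeds its $d'$-length by at least $3\rho$, so $\sum_{v\in Q\cap Z}s_v\ge\rho$.

Let $H$ be the set of dense vertices $z$ with $d_X(z,Q)\le2\rho_z$. For $z\in H$, the vertices of $Q$ within distance $2\rho_z$ of $z$ have total size at most $4K\rho_z$. Indeed, either there is one of them, of size at most $2\rho_z$, or they lie on a subpath of length at most $4K\rho_z$. Therefore
\[
\frac{\rho t}K\le\sum_{v\in Q\cap Z}s_v\gamma(v)\le4K\vol(H),
\]
and so $\vol(H)=\Omega(\nu)$.

Remove the petal with guide $Q$. For $z\in H$, a shortest path from $z$ to $Q$ lies in $Y$, and hence in the petal. By~\eqref{eq:depth}, $\psi^{\new}(z)\le5\rho_z$. The minimality of $\rho_z$ then gives $M^{\new}(z,\psi^{\new}(z)/\Lambda)\le\max\{\mu(z)/2,t\}$. By~\eqref{eq:old}, every vertex of $H$ has gain at least $\ln2$.
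\end{proof}

\section{Deterministic low-stretch spanning tree}\label{sec:det}

We now sum the charges over all phases, and then pass from the minimal bubble to the whole graph.

\subsection{Correctness}

\begin{lemma}\label{lem:core}
For all admissible weights, the edges of $G[S_0]$ satisfy
\[
\sum_{e=uv}\mu_e\,d_{T_0}(u,v)=O\bigl(\vol(S_0)+\Psi(S_0)\bigr).
\]
\end{lemma}

\begin{proof}
We first bound the gains of a fixed vertex $z$. In a phase where $z$ is active, its reserve is at most $8r$ and drops by at least $r/4$. So it is multiplied by at most $31/32$. Choose $k=O(1)$ with $(31/32)^{k-1}\le\Lambda^{-2}$, and number the phases in which $z$ is active. By the monotonicity of $M$, the numerator in the gain of phase $i+k$ is at most the denominator in the gain of phase $i$. The gains therefore telescope in each residue class modulo $k$, and their sum is at most $k\ln(2M_0(z)/\mu(z))$. By Lemma~\ref{lem:entropy}, the first terms on the right of~\eqref{eq:phase} sum to $O(\vol(S_0)+\Psi(S_0))$.

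Next we bound the sum of $r\beta(W)$ over all petals. Each petal containing $v$ lowers $\psi(v)$ by at least $r/4$. So an edge $e$ at $v$ contributes at most $4\mu_e\psi(v)$ through $v$, where $\psi(v)$ is taken at any time before its first contribution. There are three kinds of edges.
\begin{enumerate}
\item The edge leaves $S_0$. Since $\psi\le R_0$, these edges contribute at most $4R_0\mu(\partial S_0)\le\vol(S_0)$ in total.
\item The edge $uv$ is cut by a petal while it is live. Just before the cut, $\psi(u)+\psi(v)\le2(g(u)+g(v))$. These edges contribute at most $8\sum_W\chi(W)$ in total.
\item Otherwise, consider the first time at which $e=uv$ is not live. Its ends lie in one cluster, and one of them, say $u$, has $g(u)\le\psi(u)<s_u/\varepsilon$. By~\eqref{eq:depth}, both reserves are $O(\ell_e)$. These edges contribute $O(\vol(S_0))$ in total.
\end{enumerate}
Summing~\eqref{eq:phase} over all phases now gives
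\[
\sum_W\chi(W)\le O\bigl(\vol(S_0)+\Psi(S_0)\bigr)+\frac12\sum_W\chi(W).
\]
Finally, by Lemma~\ref{lem:tree}, edges of the second kind cost $O(\sum_W\chi(W))$ in $T_0$, and edges of the third kind cost $O(\vol(S_0))$.
\end{proof}

\begin{theorem}\label{thm:sized}
Every sized graph has a spanning tree $T$ with $\cost(T)=O(\vol(V)+\Psi(V))$ for all admissible weights. For rational sizes and demands, $T$ can be computed deterministically in polynomial time.
\end{theorem}

\begin{proof}
We prove the bound here and treat the running time in Section~\ref{sec:time}. A graph with one vertex is trivial. Otherwise, build $T_0$ and contract $S_0$ to a vertex $v_0$ of size $41R_0$, keeping parallel edges. Recursively find a spanning tree $T'$ of the contracted graph, and let $T=T'\cup T_0$.

The tree $T_0$ has diameter at most $40R_0$, and the vertices of $S_0$ have size at most $R_0$. So the size of $v_0$ accounts for any path in $T_0$ that is inserted when a path through $v_0$, or ending at $v_0$, is lifted to $T$. Thus $\cost(T)$ is at most $\cost(T')$ plus the quantity in Lemma~\ref{lem:core}.

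Give $v_0$ the weight $w(S_0)\le R_0$. The weights remain admissible, because expanding $v_0$ in a connected set with at least two vertices preserves its weight and does not increase its diameter. Since $S_0$ is a bubble,
\[
\vol(v_0)=41R_0\,\mu(\partial S_0)\le\vol(S_0)/2.
\]
By Lemma~\ref{lem:entropy}, there is a constant $C\ge1$ such that
\[
\Psi(\{v_0\})=\vol(v_0)\ln\frac{41R_0}{w(S_0)}\le\tfrac12\bigl(\Psi(S_0)+C\vol(S_0)\bigr).
\]
With this $C$, the contraction lowers the nonnegative potential $\Psi(V)+2C\vol(V)$ by at least $\frac12(\Psi(S_0)+C\vol(S_0))$. By Lemma~\ref{lem:core}, a fixed multiple of this drop pays for $T_0$. The bound follows by induction.
\end{proof}

\subsection{Runtime analysis}\label{sec:time}

We do not need to find a minimal bubble. Minimality is used only through~\eqref{eq:iso}, and only for two kinds of sets.
\begin{enumerate}
\item The vertex sets of the disks in Lemma~\ref{lem:conc}, where $X$ is $S_0$, a cluster at the start of a phase, or a petal. The vertex set of a disk centered on an edge $uv$ is the union of a ball around $u$ and a ball around $v$, either of which may be empty. This gives $O(mn^2)$ candidates for each $X$.
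\item The cells in Lemma~\ref{lem:low}. These change at only polynomially many values of $\zeta$.
\end{enumerate}
We start with $S_0=V$, run Algorithm~\ref{alg:st}, and test all these sets as they arise. If one of them is a bubble properly contained in $S_0$, we restart with it in place of $S_0$. After at most $n$ restarts a run finishes with no failed test, and the analysis applies to that run.

There are at most $n$ contractions, and each run has at most $n$ phases. In a phase, the box, the vertices $q_i$, the number of petals and the guide are each chosen from polynomially many candidates. In Lemma~\ref{lem:grow} we minimize $\chi(W_\tau)/(a+\omega(W_\tau))$, and it is enough to try $\tau=r/16$ and the values of $f$ in $[r/16,r/8]$. Each contraction multiplies the largest size by $O(n)$, and each petal multiplies a common denominator of the heights by $O(1)$. All numbers therefore have polynomially many bits. This completes the proof of Theorem~\ref{thm:sized}.

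\section{Embedding into a distribution of trees}

We return to unweighted graphs. The passage from demands to a distribution is the standard multiplicative weights argument, as in~\cite{CCGGP}.

\begin{theorem}\label{thm:main}
Every connected unweighted graph has a distribution $\mathcal T$ over its spanning trees such that every edge $uv$ satisfies
\[
\E_{T\sim\mathcal T}[\str_T(uv)]=O(\log D(u)).
\]
The distribution can be computed deterministically in polynomial time.
\end{theorem}

\begin{proof}
Give every vertex size $1/2$ and weight $w_v=1/D(v)$. A connected set $S$ with $|S|\ge2$ lies in the ball of radius $\diam(S)$ around each of its vertices. Hence $w_v\le\diam(S)/|S|$ for $v\in S$, and the weights are admissible.

For $e=uv$ put $k_e=\lceil\log_2\min\{D(u),D(v)\}\rceil\ge1$. Given positive numbers $y_e$, apply Theorem~\ref{thm:sized} with demands $\mu_e=y_e/k_e$. Since $D(u)$ and $D(v)$ are within a factor of two, the resulting tree satisfies
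\[
\sum_ey_e\frac{\str_T(e)}{k_e}=O\Bigl(\sum_ey_e\Bigr).
\]
Start with all $y_e=1$ and perform $n^2$ rounds. In round $i$, compute such a tree $T_i$ and multiply each $y_e$ by $1+\str_{T_i}(e)/(nk_e)$. Each round multiplies $\sum_ey_e$ by $1+O(1/n)$. As $1+x\ge2^x$ on $[0,1]$, the final values satisfy
\[
\sum_i\frac{\str_{T_i}(e)}{nk_e}\le\log_2y_e\le\log_2m+O(n)=O(n).
\]
The uniform distribution on $T_1,\dots,T_{n^2}$ therefore gives each edge $e$ expected stretch $O(k_e)$.
\end{proof}

For the lower bounds we use the following result of Alon, Karp, Peleg and West~\cite{AKPW}: every spanning tree of the $k\times k$ grid has average stretch $\Omega(\log k)$.

\begin{corollary}\label{cor:bw}
Let $2\le b\le n$. Every connected $n$-vertex graph of bandwidth at most $b$ has a distribution over spanning trees in which each edge has expected stretch $O(\log b)$. This distribution, and one tree with $\str(T)=O(\log b)$, can be computed deterministically in polynomial time. In some such graph, every spanning tree has $\str(T)=\Omega(\log b)$.
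\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main} and $D(v)\le2b+1$, by taking the best tree in the support for the second one. For the lower bound, put $k=\min\{b,\lfloor\sqrt n\rfloor\}\ge\lfloor\sqrt b\rfloor$. We may assume $k\ge2$. List $\lfloor n/k^2\rfloor$ copies of the $k\times k$ grid row by row, join the last vertex of each copy to the first vertex of the next, and append the remaining vertices as a path. The bandwidth is at most $k$, and a constant fraction of the edges lie in the grids. Every spanning tree restricts to a spanning tree of each grid.
\end{proof}

A graph has \emph{growth} at most $F$ if every ball of integer radius $r\ge1$ has at most $F(r)$ vertices.

\begin{corollary}\label{cor:growth}
If $F(r)=O(r)$, then connected graphs of growth at most $F$ admit distributions with expected stretch bounded in terms of $F$ alone. If $F(r)\ge4r+1$ for all $r$ and $F(r)/r\to\infty$, then their minimum average stretch is unbounded.
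\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. For the second, replace each edge of the $k\times k$ grid by a path of $l$ edges. A ball of radius $r<l/2$ has at most $4r+1$ vertices, and any other ball has at most $2k^2l\le4k^2r$. So the growth is at most $F$ when $l$ is large. A spanning tree of this graph determines a spanning tree $T$ of the grid, and omits one edge from the path replacing each $e\notin T$. The omitted edge has stretch at least $l\cdot\str_T(e)$. The average stretch is thus at least $\str(T)-1$, which is unbounded as $k$ grows.
\end{proof}

Finally, suppose that the edges of $G$ have arbitrary positive lengths $\ell_e$. Let $d(e,e')$ be the least distance between an end of $e$ and an end of $e'$, and define
\[
D(e)=\sup_{r\ge\ell_e}\ \frac1r\sum_{e':\ \ell_{e'}\le r,\ d(e,e')\le r}\ell_{e'}.
\]
Then $1\le D(e)\le m$, so the next bound is never worse than $O(\log n)$ in a simple graph.

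\begin{corollary}\label{cor:lengths}
Every connected graph with positive edge lengths has a distribution over spanning trees in which each edge $e=uv$ satisfies $\E[d_T(u,v)]=O(\ell_e\log(2D(e)))$.
\end{corollary}

\begin{proof}
Fix positive demands $\mu_e$. Subdivide each edge $e$ by a vertex $x_e$ of size $\ell_e/2$ and weight $\ell_e/(4D(e))$, and give both halves demand $\mu_e$. Give each original vertex size $s=\min_e\ell_e/n$ and weight $s/(2n)$.

Let $S$ be a connected set of diameter $R$ with $|S|\ge2$. For each $x_e\in S$ we have $\sum_{x_{e'}\in S}\ell_{e'}\le2RD(e)$, so the subdivision vertices of $S$ have total weight at most $R/2$. The original vertices have total weight at most $s/2\le R/2$. The weights are therefore admissible.

Theorem~\ref{thm:sized} gives a spanning tree of the subdivision with cost $O(\sum_e\mu_e\ell_e\log(2D(e)))$. The edges of $G$ with both halves in this tree form a spanning tree of $G$ whose cost is no larger. Since the demands were arbitrary, the minimax theorem gives the distribution.
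\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN} I.~Abraham, Y.~Bartal and O.~Neiman. Nearly tight low stretch spanning trees. In \emph{Proc.\ FOCS}, 2008.

\bibitem{AN} I.~Abraham and O.~Neiman. Using petal-decompositions to build a low stretch spanning tree. In \emph{Proc.\ STOC}, pages 395--406, 2012.

\bibitem{AKPW} N.~Alon, R.~M. Karp, D.~Peleg and D.~West. A graph-theoretic game and its application to the $k$-server problem. \emph{SIAM J.\ Comput.}, 24(1):78--100, 1995.

\bibitem{Bartal} Y.~Bartal. Graph decomposition lemmas and their role in metric embedding methods. In \emph{Proc.\ ESA}, 2004.

\bibitem{BCMN} Y.~Bartal, D.~E. Carroll, A.~Meyerson and O.~Neiman. Bandwidth and low dimensional embedding. \emph{Theoret.\ Comput.\ Sci.}, 2013.

\bibitem{BCEMN} G.~Borradaile, E.~W. Chambers, D.~Eppstein, W.~Maxwell and A.~Nayyeri. Low-stretch spanning trees of graphs with bounded width. arXiv:2004.08375, 2020.

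\bibitem{Growth} R.~Campbell, M.~Distel, J.~P. Gollin, D.~J. Harvey, K.~Hendrey, R.~Hickingbotham, B.~Mohar and D.~R. Wood. Graphs of linear growth have bounded treewidth. arXiv:2210.13720, 2022.

\bibitem{CGM} D.~E. Carroll, A.~Goel and A.~Meyerson. Embedding bounded bandwidth graphs into $\ell_1$. In \emph{Proc.\ ICALP}, 2006.

\bibitem{CCGGP} M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha and S.~Plotkin. Approximating a finite metric by a small number of tree metrics. In \emph{Proc.\ FOCS}, 1998.

\bibitem{EEST} M.~Elkin, Y.~Emek, D.~A. Spielman and S.-H. Teng. Lower-stretch spanning trees. \emph{SIAM J.\ Comput.}, 38(2):608--628, 2008.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J.\ Comput.\ System Sci.}, 69(3):485--497, 2004.

\bibitem{GVY} N.~Garg, V.~V. Vazirani and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J.\ Comput.}, 25(2):235--251, 1996.

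\bibitem{Haj} M.~Hajiaghayi. Logarithmic embeddings into probabilistic spanning trees for distances and capacities. arXiv:2611.05189, 2026.

\bibitem{Jerrard} R.~L. Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J.\ Math.\ Anal.}, 30(4):721--746, 1999.

\bibitem{LS} J.~R. Lee and A.~Sidiropoulos. Pathwidth, trees, and random embeddings. \emph{Combinatorica}, 33(3):349--374, 2013.

\bibitem{MPX} G.~L. Miller, R.~Peng and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{Proc.\ SPAA}, 2013.

\bibitem{Sandier} E.~Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J.\ Funct.\ Anal.}, 152(2):379--403, 1998.

\end{thebibliography}
\end{document}
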